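\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\def\tt{{\underline{t}}}
\newcommand{\e}{{\underline{1}}}
\def\0{\underline{0}}
\def\R{\mathbb R}
\def\P{\mathbb P}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\OO{{\mathcal O}}
\def\b{\overline}
\newcommand{\val}{\operatorname{val}}
\newcommand{\gen}{\operatorname{gen}}
\newcommand{\nv}[1]{[\![#1]\!]}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notations}[theorem]{Notations}
\numberwithin{equation}{section}

\title{Recognizing Plane Curves among Good Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

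\begin{document}
\maketitle

\begin{abstract}
We give an intrinsic characterization of the value semigroups of plane curve
singularities with any number of branches. A good semigroup with colength function
$\ell$ and least nonzero element $e$ comes from a plane curve if and only if
$\alpha\mapsto\ell(\alpha)-\ell(\alpha-e)$ is subadditive. It follows that one
projection equal to $\N$ is enough to make a completely symmetric semigroup plane, and
that the plane semigroups are exactly the projections of such semigroups. We then
extend the theorem of Yamamoto beyond the plane. If every branch of a plane curve meets
a rupture divisor of the minimal embedded resolution, its Poincar\'e series determines
its semigroup among \emph{all} good semigroups, with no assumption of symmetry, and hence
among the semigroups of curves of any embedding dimension. For two branches the
condition on the resolution is also necessary.
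\end{abstract}

\section*{Introduction}

The orders of the functions of a reduced complex curve singularity along its $r$
branches form a subsemigroup of $\N^r$, $\N=\Z_{\ge0}$, the semigroup of values of the
curve. Its elementary properties are the axioms of the \emph{good semigroups} of Barucci,
D'Anna and Fr\"oberg \cite{BDF}, who showed that some good semigroups come from no curve.
We call a good semigroup \emph{plane} if it is the semigroup of values of a plane curve.
This paper deals with two questions. Which property singles out the plane semigroups
among the good ones? Can a plane semigroup be recognized from its Poincar\'e series?

For $r=1$ the first question is answered by classical conditions on the minimal
generators \cite{Bresinsky,Zariski}. For $r\ge2$ the known answers are constructions,
which start from admissible equisingularity data and produce the semigroup. One of them
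proceeds by induction on the projections; it is due to Garc\'ia \cite{Garcia} and Bayer
\cite{Bayer} for $r=2$ and to Delgado \cite{D-87} in general. The other proceeds by
successive blow-downs, see \cite{BDF-05} for $r=2$ and \cite{DDGMM} in general.
Recently Delgado \cite{D} introduced the \emph{completely symmetric} semigroups, whose
projections are all symmetric. He proved that such a semigroup is plane if its
one-dimensional projections all equal the semigroup of one plane branch and its
two-dimensional projections are diagonal.

The second question starts from the theorem of Campillo, Delgado and Gusein-Zade
\cite{Duke}, which identifies the Poincar\'e series of a reducible plane curve with the
Alexander polynomial of its link. By Yamamoto's theorem \cite{Yamamoto}, two \emph{plane}
semigroups with the same series are therefore equal. In \cite{D} the same is proved for
two completely symmetric semigroups with $r\le3$, using a projection formula of Torres
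type. Neither result compares a plane curve with an arbitrary curve, for which the
projection formula may fail.

\medskip

We answer the first question completely, and the second one under a condition on the
resolution. Section~\ref{sec:good} presents the tools. The main one is the \emph{order
function} $o(\alpha)=\ell(\alpha)-\ell(\alpha-e)$, where $\ell$ is the colength and $e$
is the least nonzero element of $S$. For a plane curve, $o(\alpha)$ is the least
multiplicity of a germ with values $\ge\alpha$, so that
\[
o(\alpha+\beta)\le o(\alpha)+o(\beta)\qquad\text{for all }\alpha,\beta\in\Z^r .
\]
In Section~\ref{sec:sub} we deduce from this inequality alone the characteristic
exponents of the branches, Noether's formula for their intersection multiplicities and
the formula for the delta invariant. Section~\ref{sec:plane} contains the first main
result: \emph{a good semigroup is plane if and only if its order function is subadditive}
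(Theorem~\ref{thm:plane}). As a consequence, planarity can also be expressed by symmetry
conditions. If $S$ is symmetric, has a projection $S_i=\N$, and remains symmetric when the
index $i$ is removed, then $S$ is plane (Theorem~\ref{thm:smooth}). Thus the plane
semigroups are the projections of the completely symmetric semigroups with a smooth
branch (Corollary~\ref{cor:cs}).

Section~\ref{sec:recover} contains the second main result (Theorem~\ref{thm:rigid}). Let
$T$ be the semigroup of a plane curve with $r\ge2$ branches, all of which meet rupture
divisors. Then \emph{every good semigroup with the same Poincar\'e series as $T$ is equal
to $T$}. The proof replaces the projection formula by a study of the matroids attached to
the elements of the semigroup. For $r=2$ the hypothesis is sharp
(Proposition~\ref{prop:sharp}). We finish by answering two questions of \cite{D}, on
curves with smooth branches (Corollary~\ref{cor:smoothP}) and on diagonal semigroups
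(Proposition~\ref{prop:diag}). We do not settle the general problem of \cite{D}, on
arbitrary completely symmetric semigroups with $r\ge4$.

\section{Good semigroups}\label{sec:good}

We follow the notations of \cite{D}. Thus $I=\{1,\dots,r\}$, the vectors $\e_i$ form the
canonical basis of $\Z^r$, $\e_X=\sum_{i\in X}\e_i$, $|\alpha|=\sum\alpha_i$, and $\le$ and
$\wedge$ are the coordinatewise order and minimum. A submonoid $S\subset\N^r$ is
\emph{good} if:
\begin{itemize}
\item[P1)] $\delta+\N^r\subset S$ for some $\delta$ (the least such $\delta$ is the conductor);
\item[P2)] $S$ is closed under $\wedge$;
\item[P3)] for $\alpha,\beta\in S$ with $\alpha_i=\beta_i$ there is $\gamma\in S$ with
$\gamma\ge\alpha\wedge\beta$, $\gamma_i>\alpha_i$, and $\gamma_j=\min\{\alpha_j,\beta_j\}$
whenever $\alpha_j\ne\beta_j$;
\item[P4)] $\0$ is the only element of $S$ with a zero coordinate.
\end{itemize}
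We write $S_J$, $\alpha_J$ for the projections to the coordinates in $J$, and $S^i$,
$\alpha^i$ when only $i$ is omitted. The closure of $S$ in $(\N\cup\{\infty\})^r$ is $\b S$.
A vector lies in $\b S$ if and only if it lies in $S$ after replacing $\infty$ by a large
integer.

\subsection{Colength and order}

Put $\ell(\alpha,i)=1$ if some $\beta\in S$ satisfies $\beta\ge\alpha$ and $\beta_i=\alpha_i$,
and $\ell(\alpha,i)=0$ otherwise. The \emph{colength} $\ell=\ell_S:\Z^r\to\N$ is given by
$\ell(\0)=0$ and $\ell(\alpha+\e_i)=\ell(\alpha)+\ell(\alpha,i)$. We use the following
properties, see \cite[Sections 1 and 2]{D}.
\begin{itemize}
\item[L1)] $\alpha\in S$ if and only if $\ell(\alpha,i)=1$ for all $i$. So $\ell$ determines $S$.
\item[L2)] $\ell(\alpha,i)$ is non-increasing in $\alpha_j$ for $j\neq i$, and
$\ell(\alpha+\gamma,i)\ge\ell(\alpha,i)$ for $\gamma\in S$.
\item[L3)] If $\alpha_j\le0$ for $j\notin J$, then $\ell(\alpha)=\ell_{S_J}(\alpha_J)$.
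\item[L4)] $\ell(\alpha,i)=1$ if $\alpha_i\ge\delta_i$. So $\ell(\alpha)=|\alpha|-\gen(S)$ for
$\alpha\ge\delta$, where the constant $\gen(S)$ is the \emph{genus} of $S$.
\end{itemize}
For a curve with local ring $\OO$ and value map $\val$ one has
$\ell(\alpha)=\dim\OO/J(\alpha)$, where $J(\alpha)=\{h:\val(h)\ge\alpha\}$, and the genus is the
delta invariant.

Let $\tau=\delta-\e_I$, and let $\Delta(\alpha)$ be the set of elements of $S$ which equal
$\alpha$ in one coordinate and exceed it in all the others. An element $\alpha\in S$ is
\emph{maximal} if $\Delta(\alpha)=\emptyset$. The semigroup is \emph{symmetric} if
$\Delta(\tau-\alpha)\neq\emptyset$ for all $\alpha\in\Z^r\setminus S$. By
\cite[Proposition 3.3]{D} this is equivalent to
\begin{equation}\label{eq:sym}
\ell(\alpha,i)+\ell(\delta-\alpha-\e_i,i)=1\qquad\text{for all }\alpha\in\Z^r,\ i\in I.
\end{equation}
Plane semigroups are completely symmetric \cite{D-88}.

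\begin{definition}
The \emph{order function} of $S$ with respect to $e\in S\setminus\{\0\}$ is
$o(\alpha)=\ell(\alpha)-\ell(\alpha-e)$, $\alpha\in\Z^r$.
\end{definition}

By L2 and L4, $o$ is non-decreasing, and constant in each variable once that variable is
large. We extend $\ell$ and $o$ to real vectors by rounding up, and $o$ to infinite
coordinates by replacing them with a large integer. Subadditivity is preserved by these
extensions. It also passes to the projections, because the order function of $(S_J,e_J)$
is obtained by taking $\alpha_j\le0$ for $j\notin J$. Note that $o(\infty,\dots,\infty)=|e|$ and
\begin{equation}\label{eq:sum}
\ell(\alpha)=\sum_{j\ge0}o(\alpha-je).
\end{equation}

\begin{lemma}\label{lem:plus}
Let $\alpha^+$ be the least element of $\b S$ which is $\ge\alpha$. Then $o(\alpha^+)=o(\alpha)$.
\end{lemma}

\begin{proof}
We may assume $\alpha\in\Z^r$. The element $\alpha^+$ exists by P1 and P2. If
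$\gamma\ge\alpha$ and $\gamma_i<\alpha^+_i$, then $\ell(\gamma,i)=0$. Hence
$\ell(\alpha^+)=\ell(\alpha)$, while $\ell(\alpha^+-e)\ge\ell(\alpha-e)$. So
$o(\alpha^+)\le o(\alpha)$, and equality holds by monotonicity.
\end{proof}

\begin{remark}\label{rem:order}
Let $S$ be the semigroup of a plane curve and let $e=\val(x)$, where $x,y$ are coordinates
and $x=0$ is not a branch. Multiplication by $x$ embeds $\OO/J(\alpha-e)$ in $\OO/J(\alpha)$.
Therefore
\[
o(\alpha)=\dim\OO/(J(\alpha)+x\OO)=\min\{(h\cdot x): h\in\C[[x,y]],\ \val(h)\ge\alpha\},
\]
where $(h\cdot x)$ is the order of $h(0,y)$. This function is clearly subadditive. The
relation between values and degrees in $y$ goes back to Ap\'ery \cite{Apery}, and it
underlies the levels of the Ap\'ery set used in \cite{BDF-05,DDGMM}.
\end{remark}

\subsection{Local matroids}

Let $r\ge2$. The Poincar\'e series $P_S(\tt)=\sum p(\alpha)\tt^\alpha$ is the polynomial with
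coefficients
\begin{equation}\label{eq:p}
p(\alpha)=-\sum_{X\subset I}(-1)^{\#X}\ell(\alpha+\e_X).
\end{equation}
Its support consists of maximal elements of $S$. For $r=2$ it is the sum of the $\tt^\alpha$
over all the maximal elements \cite[Corollary 2.19, Proposition 2.20]{D}.

By L2, $\rho_\alpha(X)=\ell(\alpha+\e_X)-\ell(\alpha)$ is the rank function of a matroid
$M_\alpha$ on $I$. We denote its rank by $\lambda(\alpha)$. For plane curves this is the local
matroid of Gorsky and N\'emethi \cite{GN}. By L1, it has no loops exactly when $\alpha\in S$.

\begin{lemma}\label{lem:matroid}
Let $\alpha,\gamma\in S$.
\begin{enumerate}
\item[(1)] The flats of $M_\alpha$ are the sets $\{j:\beta_j>\alpha_j\}$ with $\beta\in S$,
$\beta\ge\alpha$.
\item[(2)] One has $p(\alpha)\ne0$ if and only if $M_\alpha$ is connected, and then the sign of
$p(\alpha)$ is $(-1)^{\lambda(\alpha)-1}$. If $M_\alpha$ has rank $2$ and $k$ parallel classes,
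then $p(\alpha)=2-k$.
\item[(3)] The union of a flat of $M_\alpha$ and a flat of $M_\gamma$ is a flat of
$M_{\alpha+\gamma}$. Moreover $\rho_\alpha\le\rho_{\alpha+\gamma}$, with equality if
$\lambda(\alpha)=\lambda(\alpha+\gamma)$.
\item[(4)] If $p(\alpha)\neq0$ and $\lambda(\gamma)\ge2$, then
$\lambda(\alpha+\gamma)>\lambda(\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) These sets include $I$ and are closed under intersection. An index $j\notin X$ lies
outside the closure of $X$ if and only if $\ell(\alpha+\e_X,j)=1$, that is, if and only if
one of these sets contains $X$ but not $j$.

(2) By \eqref{eq:p}, $(-1)^{\lambda(\alpha)-1}p(\alpha)$ is Crapo's beta invariant of $M_\alpha$.
This invariant is non-negative, is positive exactly for connected matroids, and equals
$k-2$ in rank $2$ \cite{Crapo}.

(3) The first statement follows from (1). The second holds because, by L2,
$\rho_{\alpha+\gamma}(X)-\rho_\alpha(X)$ is non-decreasing in $X$.

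(4) Otherwise $M_{\alpha+\gamma}=M_\alpha$. Take a flat $F\neq\emptyset,I$ of $M_\gamma$. The
connected matroid $M_\alpha$ has a circuit $Z$ which meets $F$ and contains some $j\notin F$.
Since $Z\setminus F$ is independent, the closure $X$ of $Z\setminus(F\cup\{j\})$ does not
contain $j$. By (3), $X\cup F$ is a flat of $M_\alpha$. It contains $Z\setminus\{j\}$ but not
$j$, which is impossible.
\end{proof}

\section{Subadditive order functions}\label{sec:sub}

Throughout this section $S$ is a good semigroup whose order function with respect to some
$e\in S\setminus\{\0\}$ is subadditive. We show that $S$ has the numerical invariants of a
plane curve.

\subsection{One branch}

Let $E\subset\N$ be a cofinite set with $E+n\subset E$, $n\ge1$. Its \emph{Ap\'ery sequence}
$w_0<\dots<w_{n-1}$ consists of the least elements of $E$ in the classes modulo $n$.

\begin{lemma}\label{lem:apery}
If $s_0,\dots,s_m\in E$ are pairwise incongruent modulo $n$ and $s_k\le w_k$ for all
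$k\le m$, then $s_k=w_k$ for all $k\le m$.
\end{lemma}

\begin{proof}
By induction, the class of $s_k$ is not that of any of $w_0,\dots,w_{k-1}$. Hence
$s_k\ge w_k$.
\end{proof}

\begin{proposition}\label{prop:one}
Let $r=1$, and let $(w_k)$ be the Ap\'ery sequence of $S$ modulo $e$. There are integers
$1=d_0<d_1<\dots<d_g=e$, each dividing the next, and numbers
$0<u_0<\dots<u_{g-1}<u_g=\infty$ such that:
\begin{enumerate}
\item[(1)] if $k=\sum_{l<g}a_ld_l$ with $0\le a_l<d_{l+1}/d_l$, then $w_k=e\sum a_ld_lu_l$;
\item[(2)] the numbers $w_k/e$, $k<d_l$, represent the classes of $\frac1{d_l}\Z/\Z$.
\end{enumerate}
In particular, for $l<g$, $d_lu_l$ is the least element of $\frac1eS$ outside $\frac1{d_l}\Z$,
and its order modulo $\frac1{d_l}\Z$ is $d_{l+1}/d_l$.
\end{proposition}

\begin{proof}
Here $o(s)=\#\{k:w_k<s\}$, so subadditivity gives $w_k+w_{k'}\le w_{k+k'}$ for $k+k'<e$.
Suppose that $d=d_l<e$ has been found, so that the classes of $w_0,\dots,w_{d-1}$ form a
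subgroup $H$ of $\Z/e\Z$. Put $u_l=w_d/(ed)$, let $q\ge2$ be the order of $w_d$ modulo $H$,
and put $d_{l+1}=qd$. The elements $aw_d+w_k$, with $0\le a<q$ and $0\le k<d$, are pairwise
incongruent, and $aw_d+w_k\le w_{ad+k}$. By Lemma~\ref{lem:apery} these are equalities.
This proves (1) for $k<qd$ and (2) for $l+1$. If $qd<e$, then $qw_d\le w_{qd}$, and the
inequality is strict because the class of $qw_d$ lies in $H$. Thus $u_l<u_{l+1}$.
\end{proof}

For arbitrary $r$ we denote by $d^i_l$, $u^i_l$ the numbers attached to $(S_i,e_i)$.

\subsection{The genus}

For $j\ne k$ put $\xi_{jk}=\min\{\beta_k:\beta\in\b S,\ \beta_j=\infty\}$. For a plane curve
this is the intersection multiplicity $(C_j\cdot C_k)$.

\begin{proposition}\label{prop:genus}
One has $\xi_{jk}=\xi_{kj}$ and $\gen(S)=\sum_k\gen(S_k)+\sum_{j<k}\xi_{jk}$.
\end{proposition}

\begin{proof}
Fix $k$. For $J\subset I\setminus\{k\}$ let
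$E_J=\{\beta_k:\beta\in\b S,\ \beta_j=\infty\text{ for }j\in J\}$, with Ap\'ery sequence
$(w^J_m)$ modulo $e_k$. Let $\alpha(J,s)$ be the vector with coordinates $\infty$ on $J$,
$s$ at $k$ and $0$ elsewhere. When $s$ increases by one, $o(\alpha(J,s))$ increases exactly
if $s\in E_J$ and $s-e_k\notin E_J$. Therefore
\[
o(\alpha(J,s))=|e_J|+\#\{m:w^J_m<s\}.
\]
In particular $o(\alpha(\{j\},\xi_{jk}))=e_j$ and $o(\alpha(\emptyset,w^\emptyset_m))=m$. The
numbers $s_m=\sum_{j\in J}\xi_{jk}+w^\emptyset_m$ lie in $E_J$, and subadditivity gives
$o(\alpha(J,s_m))\le|e_J|+m$, that is, $s_m\le w^J_m$. By Lemma~\ref{lem:apery},
\[
E_J=\sum_{j\in J}\xi_{jk}+S_k .
\]
Now compute $\ell(N,\dots,N)$, for $N$ large, by raising the coordinates one after the other.
The $k$-th coordinate contributes the number of elements of $E_{\{1,\dots,k-1\}}$ below $N$,
which is $N-\gen(S_k)-\sum_{j<k}\xi_{jk}$. This proves the formula. Applying it to
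$S_{\{j,k\}}$, in both orders, gives $\xi_{jk}=\xi_{kj}$.
\end{proof}

\subsection{Two branches}

Let $r=2$. We write $\nv{a,b}$ for the vector $(e_1a,e_2b)$, so that $e=\nv{1,1}$, and we put
$z_+=\max\{z,0\}$. The symbols $g$, $w_k$, $d_l$, $u_l$ without superscript refer to $S_1$.
For $\eta>0$ and $0\le m\le g$ consider the condition
\[
A_m(\eta):\qquad \nv{a,b}\in\b S,\quad a\ge d_mu_m\quad\Longrightarrow\quad
b\ge d_m\min\{u_m,\eta\}.
\]

\begin{lemma}\label{lem:sandwich}
Let $1\le l\le g$, and assume $A_m(\eta)$ for all $m<l$. If $x\le d_lu_{l-1}$, then every
$\nv{a,b}\in\b S$ with $a\ge x$ satisfies $b\ge x-d_l(u_{l-1}-\eta)_+$.
\end{lemma}

\begin{proof}
For $m<l$ put $\theta_m=d_m\nv{u_m,\min\{u_m,\eta\}}$. By $A_m(\eta)$ one has
$\theta_m\le\nv{d_mu_m,0}^+$, so $o(\theta_m)\le d_m$ by Lemma~\ref{lem:plus}. For
$k=\sum a_md_m<d_l$, written as in Proposition~\ref{prop:one}, put
$\nv{x_k,y_k}=\sum a_m\theta_m$. For $k=d_l$ put $\nv{x_k,y_k}=(d_l/d_{l-1})\theta_{l-1}$. Then
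$x_k=w_k/e_1$ for $k<d_l$ and $x_{d_l}=d_lu_{l-1}$. In all cases
\[
o(\nv{x_k,y_k})\le k\qquad\text{and}\qquad x_k-y_k\le k(u_{l-1}-\eta)_+ .
\]
Put $D=d_l(u_{l-1}-\eta)_+$. Given $x\le d_lu_{l-1}$, the integer $k=o(\nv{x,0})$ satisfies
$k\le d_l$ and $x\le x_k$. Hence $\nv{x,x-D}\le\nv{x_k,y_k}$, and so
$o(\nv{x,x-D})\le o(\nv{x,0})$. Adding these inequalities for $x,x-1,x-2,\dots$ and using
\eqref{eq:sum}, we obtain
\[
\ell(\nv{x,x-D})\le\ell(\nv{x,0}).
\]
An element $\nv{a,b}\in\b S$ with $a\ge x$ and $b<x-D$ would contribute $1$ to the colength
on the path from $\nv{x,0}$ to $\nv{x,x-D}$. So there is no such element.
\end{proof}

Let $c>0$ be the least value of $\min\{a,b\}$ over the elements $\nv{a,b}\in S$ with $a\neq b$.
Thus $c$ is the largest number such that
\begin{equation}\label{eq:c}
\min\{a,c\}=\min\{b,c\}\qquad\text{for all }\nv{a,b}\in\b S .
\end{equation}
The sets $\frac1{e_1}S_1$ and $\frac1{e_2}S_2$ agree below $c$. By Proposition~\ref{prop:one},
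the number $t$ of indices $l$ with $d_lu_l<c$ is the same for both projections, and so are
$d_0,\dots,d_t$ and $u_0,\dots,u_{t-1}$. We call $u=c/d_t$ the \emph{contact} of $S$, and we
agree that $u_{-1}=0$.

\begin{proposition}\label{prop:two}
With these notations:
\begin{enumerate}
\item[(1)] $u_{t-1}\le u\le\min\{u^1_t,u^2_t\}$, and $c\in\frac1{d_t}\Z$ if the second inequality
is strict.
\item[(2)] $A_l(u)$ holds for $0\le l\le g$.
\item[(3)] $\xi_{12}=e_1e_2u$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The second inequality comes from the definition of $t$. Since $c\in\frac1{e_i}S_i$ for
some $i$, the last statement follows from Proposition~\ref{prop:one}. Let $t\ge1$. By
\eqref{eq:c}, $A_m(u_{t-1})$ holds for $m<t$. By Lemma~\ref{lem:sandwich}, $a\ge x$ implies
$b\ge x$, for every $\nv{a,b}\in S$ and every $x\le d_tu_{t-1}$. The same is true with the
coordinates exchanged. Hence $c\ge d_tu_{t-1}$.

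(2) For $l\le t$ this follows from \eqref{eq:c}. For $l>t$ it follows by induction from
Lemma~\ref{lem:sandwich}, with $x=d_lu_{l-1}$.

(3) The statement is symmetric in the two indices, so we may assume that $\nv{a,c}\in S$ for
some $a>c$. Then $u_t>u$. Indeed, if $u_t=u$, Lemma~\ref{lem:sandwich} with $l=t+1$, $\eta=u$
and $x$ slightly larger than $c$ would exclude this element.

We claim that for $t\le l\le g$ there is an element $\nv{a,d_lu}\in\b S$ with $a\ge d_lu_l$.
For $l=t$ we start from the element above, which has $a>c$. For $l>t$ we start from
$d_l/d_{l-1}$ times the element obtained for $l-1$, which has $a\ge d_lu_{l-1}$. Suppose that
$a<d_lu_l$. Then $a=w_k/e_1+j$ with $k<d_l$ and $j\in\N$. Expand $w_k$ as in
Proposition~\ref{prop:one}(1), lift each summand $e_1d_mu_m$ to $S$, and add $je$. By (2) we
get an element $\nv{a,b'}\in S$ with
\[
b'\ge a-k(u_{l-1}-u)_+>d_lu .
\]
Here the last inequality uses $u_{t-1}\le u$ if $l=t$, and $u_{l-1}>u$, $k<d_l$ if $l>t$.
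Applying P3 to $\nv{a,d_lu}$ and $\nv{a,b'}$ increases $a$ and keeps the second coordinate.
Repeating this proves the claim; for $l=g$ one passes to the limit in $\b S$.

Thus $\nv{\infty,e_1u}\in\b S$. Together with $A_g(u)$, this gives $\xi_{12}=e_1e_2u$.
\end{proof}

For arbitrary $r$ we denote by $c_{ij}$, $t_{ij}$, $u_{ij}$ the numbers attached to
$S_{\{i,j\}}$, and we put $u_{ii}=\infty$.

\begin{corollary}\label{cor:ultra}
For distinct $i,j,k$ one has $u_{jk}\ge\min\{u_{ij},u_{ik}\}$.
\end{corollary}

\begin{proof}
Suppose not, and let $t=t_{jk}$. From $u^j_{t-1}\le u_{jk}<u_{ij}\le u^j_{t_{ij}}$ we get
$t\le t_{ij}$. Hence $c_{ij}=d^j_{t_{ij}}u_{ij}>d^j_tu_{jk}=c_{jk}$. Likewise $c_{ik}>c_{jk}$.
But \eqref{eq:c} implies $c_{jk}\ge\min\{c_{ij},c_{ik}\}$.
\end{proof}

\section{The semigroups of plane curves}\label{sec:plane}

In this section we build a plane curve with the invariants found above and show that its
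semigroup is $S$. We then translate the result into symmetry conditions.

\subsection{The characterization}

We recall some classical facts (see \cite{Zariski}, \cite[Chapter 4]{Wall} and \cite{GBP}).
Let $D$ be a plane branch different from $x=0$, given by a Puiseux series $y(x)$. Let
$\varepsilon_0<\dots<\varepsilon_{g-1}$ be its characteristic exponents, that is, the exponents
at which the common denominator increases. Let $d_l$ be the common denominator of
$\varepsilon_0,\dots,\varepsilon_{l-1}$, so that $d_g=(D\cdot x)$. Let $\varepsilon_D$ be the
piecewise linear homeomorphism of $[0,\infty]$ which has slope $d_l$ where its value lies
between $\varepsilon_{l-1}$ and $\varepsilon_l$ (with $\varepsilon_{-1}=0$,
$\varepsilon_g=\infty$), and put $u_l=\varepsilon_D^{-1}(\varepsilon_l)$. For two such branches
put $u(D,D')=(D\cdot D')/\big((D\cdot x)(D'\cdot x)\big)$. Then:
\begin{itemize}
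\item[B1)] The semigroup of $D$ is generated by $d_g$ and the numbers $d_gd_lu_l$, $l<g$.
\item[B2)] $\varepsilon_D(u(D,D'))$ is the largest order of a difference of Puiseux series of
$D$ and $D'$. In particular, if $u(D,D')>u_{l-1}$ then $d_l$ divides $(D'\cdot x)$.
\item[B3)] $u(D,D')\ge\min\{u(D,D''),u(D',D'')\}$.
\end{itemize}

\begin{lemma}\label{lem:curve}
If the order function of $S$ with respect to $e$ is subadditive, there is a plane curve
$C=C_1\cup\dots\cup C_r$ with $\val(x)=e$ such that $C_i$ has the invariants $d^i_l$, $u^i_l$
and $u(C_i,C_j)=u_{ij}$.
\end{lemma}

\begin{proof}
Define $\varepsilon_i(s)=d^i_ls-\sum_{m<l}(d^i_{m+1}-d^i_m)u^i_m$ for $u^i_{l-1}\le s\le u^i_l$.
This function is continuous and increasing, and the sum lies in $\frac1{d^i_l}\Z$. Hence
$\varepsilon^i_l=\varepsilon_i(u^i_l)$ has order $d^i_{l+1}/d^i_l$ modulo $\frac1{d^i_l}\Z$. Call an
exponent $\varepsilon$ \emph{allowed} for $i$ if $\varepsilon\in\frac1{d^i_l}\Z$, where
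$l=\#\{m:\varepsilon^i_m\le\varepsilon\}$.

By Proposition~\ref{prop:two}(1), $\varepsilon_i$ and $\varepsilon_j$ agree on $[0,u_{ij}]$. Put
$\varepsilon_{ij}=\varepsilon_i(u_{ij})$. The same statement shows that $i$ and $j$ have the same
allowed exponents below $\varepsilon_{ij}$, and that $\varepsilon_{ij}$ is allowed for at least
one of them. By Corollary~\ref{cor:ultra}, for each $\varepsilon$ the relation ``$i=j$ or
$\varepsilon<\varepsilon_{ij}$'' is an equivalence relation on $I$. Assign different positive
real numbers to its classes. Let $a_i(\varepsilon)$ be the number of the class of $i$ if
$\varepsilon$ is allowed for $i$, and $0$ otherwise.

Let $C_i$ be the branch $y=\sum a_i(\varepsilon)x^\varepsilon$, where $\varepsilon$ runs over the set
of all the finite numbers $\varepsilon^k_l$ and $\varepsilon_{jk}$. Its characteristic exponents
are the $\varepsilon^i_l$. The series of $C_i$ and $C_j$ agree below $\varepsilon_{ij}$. Their
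coefficients at $\varepsilon_{ij}$ have different absolute values, so no conjugates agree
further. By B2, $u(C_i,C_j)=u_{ij}$.
\end{proof}

\begin{theorem}\label{thm:plane}
Let $S\subset\N^r$, $r\ge1$, be a good semigroup and let $e\in S\setminus\{\0\}$. The following
conditions are equivalent:
\begin{enumerate}
\item[(1)] The function $\alpha\mapsto\ell(\alpha)-\ell(\alpha-e)$ is subadditive on $\Z^r$.
\item[(2)] $S$ is the semigroup of a plane curve, and $e$ is the value of a coordinate function.
\end{enumerate}
In particular, $S$ is plane if and only if (1) holds for the least nonzero element of $S$.
\end{theorem}

\begin{proof}
(2)$\Rightarrow$(1) is Remark~\ref{rem:order}. Assume (1). Let $T$ be the semigroup of the curve
$C$ of Lemma~\ref{lem:curve}, and let $o_S$, $o_T$ be the order functions with respect to $e$.
By B1 one has $T_i=S_i$, and by Proposition~\ref{prop:two}(3) one has $(C_i\cdot C_j)=\xi_{ij}$.
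So Proposition~\ref{prop:genus}, applied to both semigroups, gives $\gen(S)=\gen(T)$.

Let $\theta^{i,l}$ be the vector with coordinates $e_jd^i_l\min\{u^i_l,u_{ij}\}$, $j\in I$. By
Proposition~\ref{prop:two}(2), $\theta^{i,l}\le(e_id^i_lu^i_l\,\e_i)^+$. Hence, by
Lemma~\ref{lem:plus},
\begin{equation}\label{eq:theta}
o_S(\theta^{i,l})\le d^i_l .
\end{equation}

We claim that $o_S(\val(h))\le(h\cdot x)$ for every $h\in\C[[x,y]]$ not divisible by $x$. By
subadditivity we may assume that $h$ is irreducible. Put $n=(h\cdot x)$. Choose $i$ with
$u(h,C_i)$ as large as possible, and let $l$ be the least index with $u(h,C_i)\le u^i_l$. By B2,
$d^i_l$ divides $n$. By B3 and the choice of $i$, $u(h,C_j)\le\min\{u^i_l,u_{ij}\}$ for all $j$.
This means that $\val(h)\le(n/d^i_l)\,\theta^{i,l}$, so the claim follows from \eqref{eq:theta}
and subadditivity.

By the claim and Remark~\ref{rem:order}, $o_S\le o_T$ on $\Z^r$. On the other hand,
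$\ell_S(\alpha)=\ell_T(\alpha)$ for all large $\alpha$, because the genera agree. By
\eqref{eq:sum}, $o_S(\alpha-je)=o_T(\alpha-je)$ for all large $\alpha$ and all $j\ge0$. Every
point of $\Z^r$ has this form. Thus $o_S=o_T$, so $\ell_S=\ell_T$ and $S=T$.

The last statement holds because the least nonzero element of a plane semigroup is the value
of a generic linear form.
\end{proof}

\begin{example}
Condition (1) is finite: it is enough to test the pairs $\alpha,\beta\in[\0,\delta+e]$. For
$r=1$ it says that the Ap\'ery sequence satisfies $w_k+w_{k'}\le w_{k+k'}$. Thus
$\langle4,6,13\rangle$, with sequence $0,6,13,19$, is plane, and $\langle4,6,9\rangle$, with
sequence $0,6,9,15$, is not. For the completely symmetric semigroup
\[
\{\0\}\cup\{(2,k),(k,2):k\ge2\}\cup\{(3,3)\}\cup\big((4,4)+\N^2\big)
\]
of \cite[Example 4.7]{D} one has $e=(2,2)$, $o(e)=1$ and $o(2e)=3$, so it is not plane.
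\end{example}

\subsection{Planarity and symmetry}

\begin{theorem}\label{thm:smooth}
Let $S\subset\N^r$, $r\ge2$, be a good semigroup with $S_1=\N$. If $S$ and $S^1$ are symmetric,
then $S$ is plane.
\end{theorem}

\begin{proof}
Let $e\in\Z^{r-1}$ be the projection of the conductor $\delta$ of $S$ minus the conductor of
$S^1$, and let $N\ge\delta_1$. By L3 and by \eqref{eq:sym} for $S$ and for $S^1$, one has
$\ell_S((N,\alpha),i)=\ell_{S^1}(\alpha-e,i)$ for all $\alpha\in\Z^{r-1}$ and $i\neq1$. In
particular $(N,e)\in S$ by L1, so $e\in S^1\setminus\{\0\}$. Moreover
\[
\ell_S(N,\alpha)=N+\ell_{S^1}(\alpha-e),
\]
since both sides have the same increments in $\alpha$, and both equal $N$ for very negative
$\alpha$. Let $Y(\alpha)=\{\beta_1:\beta\in S,\ \beta^1\ge\alpha\}$. Raising the first coordinate
from $0$ to $N$ gives
\[
\ell_S(N,\alpha)=\ell_{S^1}(\alpha)+N-\#(\N\setminus Y(\alpha)).
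\]
Hence the order function of $S^1$ with respect to $e$ is $o(\alpha)=\#(\N\setminus Y(\alpha))$.
As $Y(\alpha)$ is stable under addition of $S_1=\N$, we get $Y(\alpha)=o(\alpha)+\N$. The
inclusion $Y(\alpha)+Y(\alpha')\subset Y(\alpha+\alpha')$ now shows that $o$ is subadditive.

By Theorem~\ref{thm:plane}, $S^1$ is the semigroup of a plane curve $C$ with $\val(x)=e$. By
Remark~\ref{rem:order}, the semigroup of $\{x=0\}\cup C$ has the same sets $Y(\alpha)$ as $S$. It
also has the same projection $S^1$. These data determine the colength, so the two semigroups
are equal.
\end{proof}

\begin{corollary}\label{cor:cs}
A completely symmetric semigroup with $S_i=\N$ for one index $i$ is plane. A good semigroup is
plane if and only if it is a projection of such a semigroup.
\end{corollary}

\begin{proof}
The first statement is a case of Theorem~\ref{thm:smooth}. For the second, projections of plane
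semigroups are plane, and a line can be added to any plane curve.
\end{proof}

In \cite[Corollary 4.19]{D} the first statement is proved when $S_i=\N$ for every $i$.

\section{Recovering a plane semigroup from its Poincar\'e series}\label{sec:recover}

In this section $C$ is a plane curve with $r\ge2$ branches and $T$ is its semigroup. We compare
$T$ with an arbitrary good semigroup $S$ such that $P_S=P_T$. We first show that $S$ and $T$
have the same local ranks on the support of the series. We then find in $S$, step by step, a
system of generators of $T$.

\subsection{The dual graph}

\begin{notations}
Let $\Gamma$ be the dual tree of the minimal embedded resolution of $C$ (a node is blown up
once). It has a vertex $v$ for each exceptional component $E_v$, and an arrow $i$ at the vertex
$v(i)$ met by the strict transform of $C_i$. The valence $\deg v$ counts edges and arrows, and
$E_v$ is a \emph{rupture divisor} if $\deg v\ge3$. An \emph{end} is a vertex with at most one
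neighbouring vertex.

Let $E_v^*$ be the exceptional divisor with $E_v^*\cdot E_v=-1$ and $E_v^*\cdot E_w=0$ for
$w\ne v$. Let $m_v\in T$ be the vector of its coefficients at $E_{v(1)},\dots,E_{v(r)}$. It is
the value of a generic \emph{curvette} at $v$, that is, of a branch whose strict transform is
transversal to $E_v$ at a generic point.

The \emph{directions} at $v$ are the arrows at $v$ and the components of $\Gamma\setminus\{v\}$.
We write $I(B)$ for the set of arrows in a direction $B$, and $k_v$ for the number of directions
at $v$ with $I(B)\ne\emptyset$. The vertices with $k_v\ge2$ form the subtree $\Theta$ spanned by
the arrows, and $\sum_{v\in\Theta}(k_v-2)=r-2$.
\end{notations}

The next lemma is the plane case of the semigroup condition of Neumann and Wahl \cite{NW}.

\begin{lemma}\label{lem:pencil}
Let $B$ be a component of $\Gamma\setminus\{v\}$. There is a sum $\mu_{v,B}$ of vectors $m_y$,
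with $y$ ends of $\Gamma$ lying in $B$, which exceeds $m_v$ in the coordinates of $I(B)$ and
equals it in the others.
\end{lemma}

\begin{proof}
The quotient of the equations of two generic curvettes at $v$ is a morphism from the resolution
to $\P^1$. It is an isomorphism on $E_v$ and is constant on the other exceptional components.
So the fibre through the point where $B$ meets $E_v$ contains all the components in $B$ and is
disjoint from the other directions. The exceptional part of the corresponding member of the
pencil is therefore $E_v^*+D$, where $D$ is effective with support $B$. The strict transform of
this member meets only components in $B$, because the whole fibre has intersection number $1$
with $E_v$. Hence $E_v^*+D=\sum_{y\in B}a_yE_y^*$ with $a_y\in\N$, and $\sum a_ym_y$ has the
required coordinates. If some $y$ in this sum is not an end, apply the same construction to $y$
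and to a component of $\Gamma\setminus\{y\}$ not containing $v$. This process stops, since it
moves away from $v$.
\end{proof}

Note also that $m_{v(i)}+s\e_i\in T$ for all $s\in\N$: take a smooth germ transversal to
$E_{v(i)}$ which meets the strict transform of $C_i$ with multiplicity $s$. So, by
Lemmas~\ref{lem:matroid}(1) and~\ref{lem:pencil}, the set $I(B)$ is a flat of the matroid of $T$
at $m_v$, for every direction $B$ at $v$.

By \cite{Duke} and \cite[Theorem 12.1]{EN},
\[
P_T(\tt)=\prod_{v\in\Gamma}(1-\tt^{m_v})^{\deg v-2}.
\]
We regroup this product using the well-known shape of $\Gamma$ (see \cite{EN,Wall}). Let $H$ be a
component of $\Gamma\setminus\Theta$, attached to $z\in\Theta$. It is either a dead arc or the
initial part of the graph, common to all the branches. In both cases there are a vector $a$ and
a plane branch semigroup $G$, with minimal generators $\bar\beta_0<\dots<\bar\beta_s$ ($G=\N$ if
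$H$ is a chain), with the following properties:
\begin{itemize}
\item the ends of $\Gamma$ in $H$ have the values $\bar\beta_la$, $0\le l\le s$;
\item the rupture vertices in $H$ are trivalent and have the values $N_l\bar\beta_la$,
$1\le l\le s$, where
$N_l=\gcd(\bar\beta_0,\dots,\bar\beta_{l-1})/\gcd(\bar\beta_0,\dots,\bar\beta_l)$;
\item $m_z=da$, with $d\in G$ and $d>\bar\beta_s$.
\end{itemize}
Put $G_H=Ga$. By Lemma~\ref{lem:pencil} it contains $m_y$ for all $y\in H$. Let
$A_H=\{\gamma\in G_H:\gamma-m_z\notin G_H\}$. This Ap\'ery set contains the generators of $G_H$.
It is invariant under $\gamma\mapsto\max A_H-\gamma$, because $G$ is symmetric. Since
$\sum_{n\in G}t^n=\prod_{l\ge1}(1-t^{N_l\bar\beta_l})/\prod_{l\ge0}(1-t^{\bar\beta_l})$, we obtain
\begin{equation}\label{eq:product}
P_T(\tt)=\prod_{v\in\Theta}(1-\tt^{m_v})^{k_v-2}\ \prod_H\Big(\sum_{\gamma\in A_H}\tt^\gamma\Big).
\end{equation}
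We call $\alpha=\sum_{v\in\Theta}j_vm_v+\sum_H\gamma_H$, with $0\le j_v\le k_v-2$ and
$\gamma_H\in A_H$, a \emph{term of height} $j=\sum j_v$. The largest term is the Frobenius vector
$\tau$ of $T$, by the functional equation \cite[Theorem 3.6]{D}. If $\alpha$ is a term of height
$j$, then $\tau-\alpha$ is a term of height $r-2-j$.

\begin{lemma}\label{lem:ranks}
Let $S$ be a good semigroup with $P_S=P_T$, and let $\alpha$ be a term of height $j$. Then
$p(\alpha)\neq0$, so that $\alpha\in S$, and $\lambda_S(\alpha)=j+1$.
\end{lemma}

\begin{proof}
We first treat $T$. At each $v\in\Theta$ there are $k_v-1$ directions which contain arrows but
not the arrow $1$. Mark all of them except one. The sets $I(B)$ of two marked directions are
disjoint or strictly nested. Each marked $B$ contains an arrow which lies in no smaller marked
direction: it is reached by entering $B$ and always following the unmarked direction.

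Choose $j_v$ marked directions at each $v$, and list the $j$ sets $I(B)$ by increasing size.
Their successive unions increase strictly and do not contain $1$. By Lemma~\ref{lem:matroid}(3)
they are flats at $\alpha$, so $\lambda_T(\alpha)\ge j+1$. Likewise
$\lambda_T(\tau-\alpha)\ge r-1-j$. By \eqref{eq:sym} these two ranks add up to $r$, so
$\lambda_T(\alpha)=j+1$. Thus $\alpha$ determines $j$, and all the contributions to $\tt^\alpha$
in \eqref{eq:product} have the same sign $(-1)^j$. Hence $p(\alpha)\ne0$.

Now consider $S$. If $k_v\ge3$, then $p(m_v)<0$, so $\lambda_S(m_v)\ge2$. Join a term of height
$0$ to a term of height $r-2$ by a sequence which passes through $\alpha$ and adds one vector
$m_v$ at each step. By Lemma~\ref{lem:matroid}(4), $\lambda_S$ increases strictly along it. Its
first value is at least $1$. Its last value is at most $r-1$, since the last matroid is
connected. So it increases by exactly $1$ at each step, starting from $1$.
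\end{proof}

\subsection{The recovery theorem}

\begin{theorem}\label{thm:rigid}
Let $T$ be the semigroup of a plane curve with $r\ge2$ branches, each of which meets a rupture
divisor of the minimal embedded resolution. If $S\subset\N^r$ is any good semigroup with
$P_S=P_T$, then $S=T$.

For an arbitrary plane curve with $r\ge2$ branches the same conclusion holds, provided that $S$
contains $m_v$ for every vertex $v$ of valence $2$ which carries an arrow.
\end{theorem}

\begin{proof}
We prove the second statement, which contains the first. Matroids refer to $S$ unless otherwise
stated.

\medskip
\emph{Step 1: $m_v\in S$ for all $v\in\Gamma$.} By Lemma~\ref{lem:ranks}, $S$ contains the sets
$A_H$, hence the semigroups $G_H$. It also contains $m_v$ whenever $k_v\ge3$. Let $v$ be an end.
If it has no arrow, it lies in some $H$. If it has an arrow and valence $2$, then $m_v\in S$ by
hypothesis. If $\deg v\ge3$, then either $k_v\ge3$ or some $H$ is attached to $v$. So $m_v\in S$
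for all the ends, and therefore all the vectors $\mu_{v,B}$ lie in $S$. If $v$ is not an end,
then $\Gamma\setminus\{v\}$ has two different components $B$ and $B'$, and
$m_v=\mu_{v,B}\wedge\mu_{v,B'}\in S$.

\medskip
Fix $i\in I$ and put $v=v(i)$. Say that $\alpha\in\Z^r$ is \emph{simple} if the restriction of
$M_\alpha$ to $I\setminus\{i\}$ has rank $1$ and no loops. Put $\alpha_0=m_v+\e_i$ if $k_v\ge3$,
and $\alpha_0=m_v$ if $k_v=2$.

\medskip
\emph{Step 2: $\alpha_0$ is simple.} For $r=2$ this is clear, so let $r\ge3$.

Suppose first that $k_v\ge3$. By Lemma~\ref{lem:ranks}, the matroids of $S$ and $T$ at $m_v$ have
rank $2$, so their proper nonempty flats are their parallel classes. For $T$ these are the $k_v$
nonempty sets $I(B)$. By Lemma~\ref{lem:matroid}(2), $S$ also has $k_v$ classes. Since
$\mu_{v,B}\in S$, they include the nonempty sets $I(B)$ given by the components of
$\Gamma\setminus\{v\}$. The remaining indices are the arrows at $v$, and there are as many of
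them as remaining classes. Hence $\{i\}$ is a class. The restriction of $M_{m_v+\e_i}$ to
$I\setminus\{i\}$ is the contraction of $M_{m_v}$ by $i$, so it has rank $1$ and no loops.

Suppose now that $k_v=2$. Let $w$ be the vertex of $\Theta$ nearest to $v$ with $k_w\ge3$, and let
$B$ be the component of $\Gamma\setminus\{w\}$ containing $v$. Then $I(B)=\{i\}$. The component
$B$ consists of a path $Z\subset\Theta$ starting at $v$, and of the components $H$ attached to
$Z$. Let $G_B\subset S$ be the semigroup generated by the $m_y$, $y\in B$, and put
$\gamma=\sum_{H\subset B}\max A_H$.

The term $m_w+\gamma$ has rank $2$, so $I\setminus\{i\}$ has rank $1$ at $m_w+\gamma+\e_i$. By L2,
every element of $S$ of the form $m_w+\gamma+s\e_i$, $s\ge1$, is simple. The semigroup $G_B$
contains such an element, namely $\mu_{w,B}+\gamma$. It contains only finitely many, since its
generators have positive coordinates. Let $\beta\in G_B$ be the one with the largest $s$.

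We claim that $\beta\in m_z+G_B$ for some $z\in Z$. Otherwise $\beta=\sum_{H\subset B}\beta_H$
with $\beta_H\in G_H$, and every $\beta_H$ must lie in $A_H$. This gives $\beta\le\gamma$, which
is false. If $z\ne v$, let $B'\subset B$ be the component of $\Gamma\setminus\{z\}$ containing $v$.
Replacing $m_z$ by $\mu_{z,B'}$ increases only the $i$-th coordinate of $\beta$, against its
choice. Hence $z=v$, so $\beta\in m_v+S$. By Lemma~\ref{lem:matroid}(3), $m_v$ is simple.

\medskip
\emph{Step 3: $m_v+s\e_i\in S$ for all large $s$.} Suppose that $\alpha$ is simple and
$\alpha+\e_i$ is not. Then contracting $i$ in $M_\alpha$ creates a loop, so $i$ is parallel to some
$j\ne i$. Hence $M_\alpha$ has rank $1$ and no loops, and $p(\alpha)>0$.

We apply this first to $T$, for which Step~2 is also valid. At a point $\alpha=\alpha_0+s\e_i$,
$s\in\N$, the set $\{i\}$ is a proper flat of a loopless matroid, so $\lambda_T(\alpha)\ge2$. By
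induction, all these points are simple for $T$. Thus $\lambda_T(\alpha)=2$ and $p(\alpha)\le0$ at
all of them.

Since $P_S=P_T$, the same induction shows that all these points are simple for $S$. In particular
$\ell(\alpha,j)=1$ for $j\ne i$. For large $s$ also $\ell(\alpha,i)=1$, and then $\alpha\in S$ by L1.

\medskip
\emph{Step 4: $m_v+s\e_i\in S$ for all $s\in\N$.} The semigroup $T_i$ is generated by the values of
curvettes, and it contains $(m_v)_i+s$. So there is $\gamma=\sum a_ym_y\in S$, $a_y\in\N$, with
$\gamma_i=(m_v)_i+s$. The divisor $D=\sum a_yE_y^*-E_v^*$ has coefficient $s\ge0$ at $E_v$, and
$D\cdot E_w\le0$ for $w\neq v$. Write $D=D_+-D_-$, with $D_\pm$ effective and without common
components. Then $0\ge D\cdot D_-\ge-D_-^2$, so $D_-=0$ by negative definiteness. Thus
$\gamma\ge m_v$, and $m_v+s\e_i=\gamma\wedge(m_v+N\e_i)\in S$ for large $N$.

\medskip
\emph{Step 5: $S=T$.} Let $h$ be a germ with no component in common with $C$, and let $\tilde h$,
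$\tilde C_i$ denote strict transforms. Then
\[
\val(h)=\sum_y(\tilde h\cdot E_y)\,m_y+\sum_i(\tilde h\cdot\tilde C_i)\,\e_i .
\]
The number $\tilde h\cdot E_y$ is at least the number of arrows $i$ at $y$ with
$\tilde h\cdot\tilde C_i>0$. So $T$ is generated by the vectors $m_y$ and $m_{v(i)}+s\e_i$, and
$T\subset S$ by Steps 1 and 4.

We conclude as in \cite[Lemma 4.15]{D}. Suppose that $\alpha\in S\setminus T$. As $T$ is symmetric,
there is $\beta\in T\cap\Delta(\tau-\alpha)$. Then $\alpha+\beta\in S$ belongs to $\Delta(\tau)$. But
$p(\tau)\neq0$, so $\tau$ is a maximal element of $S$, a contradiction.
\end{proof}

\begin{corollary}
Let $C$ be a plane curve as in the first statement of Theorem~\ref{thm:rigid}. Let $C'$ be a reduced
curve singularity, of any embedding dimension, whose Poincar\'e series is the Alexander polynomial
of the link of $C$. Then $C'$ and $C$ have the same semigroup. In particular, every union of
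branches of $C'$ is Gorenstein, and it has the multiplicity and the delta invariant of the
corresponding union of branches of $C$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:rigid}. The properties listed depend only on the semigroup; for the
Gorenstein property see \cite{D-88}.
\end{proof}

\subsection{Sharpness and applications}

\begin{proposition}\label{prop:sharp}
For a plane curve with two branches, the following are equivalent:
\begin{enumerate}
\item[(1)] $T$ is the only good semigroup with Poincar\'e series $P_T$.
\item[(2)] $\xi=(C_1\cdot C_2)$ is a minimal generator of neither $T_1$ nor $T_2$.
\item[(3)] Both branches meet rupture divisors.
\end{enumerate}
\end{proposition}

\begin{proof}
(3)$\Rightarrow$(1) is Theorem~\ref{thm:rigid}.

(2)$\Rightarrow$(3). Suppose that $v(1)$ has valence $2$. By minimality of the resolution, it is the
first vertex or the end of a dead arc in the resolution of $C_2$. Since $C_1$ is a curvette there,
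$\xi$ is a minimal generator of $T_2$.

(1)$\Rightarrow$(2). Suppose that $\xi$ is a minimal generator of $T_2$, and put
$S=\{\alpha\in T:\alpha_2\ne\xi\}$. This is a proper submonoid of $T$ which satisfies P1, P2 and P4.
One has $(N,\xi)\in T$ for large $N$. So, by P3 in $T$, for each $(a,\xi)\in T$ there is
$(a,b)\in T$ with $b>\xi$. It follows that $S$ satisfies P3, and that it contains the maximal
elements of $T$. For $r=2$, P3 shows that $\alpha$ is maximal if and only if no element $\beta$ has
$\beta_2=\alpha_2$ and $\beta_1>\alpha_1$. Hence $S$ and $T$ have the same maximal elements, and
$P_S=P_T$.
\end{proof}

The next result answers the question raised at the very end of \cite{D}.

\begin{corollary}\label{cor:smoothP}
Let $T$ be the semigroup of a plane curve with $r\ge2$ smooth branches. If $S$ is completely
symmetric and $P_S=P_T$, then $S=T$.
\end{corollary}

\begin{proof}
Every end of $\Gamma$ other than the first vertex carries at least two arrows. So
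Theorem~\ref{thm:rigid} applies, unless the first vertex has valence $2$ and carries an arrow $i$.
In that case $1\in S_i$. Indeed, if $r\ge3$ there is a vertex $w$ with $k_w\ge3$, and $m_w\in S$ has
$i$-th coordinate $1$. If $r=2$, then $S$ has exactly one maximal element, and the number of maximal
elements belongs to $S_i$ by \cite[Remark 4.2]{D}. By Corollary~\ref{cor:cs}, $S$ is plane, and
Yamamoto's theorem gives $S=T$.
\end{proof}

Finally we answer the question of \cite[Remark 4.12]{D}. Let $G\neq\N$ be the semigroup of a plane
branch, with minimal generators $\bar\beta_0<\dots<\bar\beta_g$, and put $\nu=N_g\bar\beta_g$. Recall
that $N_l\bar\beta_l\le\nu$ and $N_l\bar\beta_l\in\langle\bar\beta_0,\dots,\bar\beta_{l-1}\rangle$ for
$l\ge1$. For $\xi\ge\nu$, the diagonal semigroup $C(G,\xi)$ is the semigroup of two plane branches with
semigroup $G$ and intersection multiplicity $\xi$. Its maximal elements are the pairs $(a,a)$ with $a$
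in $A=\{a\in G:a-\xi\notin G\}$ \cite[Lemma 4.10]{D}.

\begin{proposition}\label{prop:diag}
A symmetric good semigroup $S\subset\N^2$ with $S_1=S_2=G$ and with $\xi\ge\nu$ maximal elements is
equal to $C(G,\xi)$.
\end{proposition}

\begin{proof}
By \cite[Theorem 3.16 and Remark 4.2]{D}, the maximal elements of $S$ are the pairs $(a,\varphi(a))$ for
a permutation $\varphi$ of $A$. Moreover, an element $(a,b)\in S$ has $b\le\varphi(a)$ if $a\in A$, and
$a\le\varphi^{-1}(b)$ if $b\in A$. The set $A$ contains all the elements of $G$ below $\nu$.

Let $\sigma$ be the minimum of the quotients $\varphi(\bar\beta_l)/\bar\beta_l$, and let $l$ be the first
index where it is attained. Adding up the elements $(\bar\beta_k,\varphi(\bar\beta_k))$ we see that
$\varphi(a)\ge\sigma a$ on $A$. Suppose that $\sigma<1$. Then $l\ge1$, and
$(a,b)=N_l(\bar\beta_l,\varphi(\bar\beta_l))\in S$ has $b<a\le\nu$. So $b\in A$ and
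$a\le\varphi^{-1}(b)\le b/\sigma=a$, that is, $\varphi(a)=\sigma a$. But $a$ is a sum of generators with
index less than $l$, which gives $\varphi(a)>\sigma a$, a contradiction.

Thus $\varphi(a)\ge a$ for all $a$, and $\varphi$ is the identity. So $S$ has the Poincar\'e series of
$C(G,\xi)$. Since $\xi$ is not a minimal generator of $G$, Proposition~\ref{prop:sharp} applies.
\end{proof}

\medskip
\noindent{\bf Open problem.}
For $r\ge3$, which plane curves with a branch on a vertex of valence $2$ have a semigroup determined by
its Poincar\'e series among all good semigroups? By Theorem~\ref{thm:rigid}, the only point to decide is
whether the series forces the vectors $m_v$ of those vertices to lie in the semigroup.

\end{document}
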